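\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\inte}{\mathrm{int}}
\renewcommand{\a}{\alpha}

\numberwithin{equation}{section}

\begin{document}

\title{Tame and Wild Families in the Toric Codimension Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


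\begin{abstract}
Cox and Dickenstein bounded the codimension, in the critical degree,
of an ideal generated by $n+1$ polynomials without common zeros on a
complete toric variety of dimension $n$. We sharpen their bounds and
find the exact condition on the dimensions of the Minkowski sums of
the polytopes that forces the codimension to be independent of the
coefficients. Under this condition our two bounds coincide. In
general, the optimal upper bound depends on the characteristic and
detects the representability of matroids.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a complete toric variety of dimension $n\ge 1$ over an
algebraically closed field $k$, with character lattice $M$ and
homogeneous coordinate ring $S$. Put $E=\{0,\dots,n\}$ and fix
globally generated classes $\a_i\in\mathrm{Pic}(X)$, $i\in E$, with
lattice polytopes $\Delta_i\subset M_\R$. We translate $\Delta_i$ so
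that it contains the origin and write $L_i$ for its linear span. For
$J\subset E$, the sums over $J$ of these objects are denoted $\a_J$,
$\Delta_J$ and $L_J$, and the \emph{defect} of $J$ is
\[
\delta(J)=\dim(\Delta_J)-|J|.
\]
We assume throughout that the family of polytopes is
\emph{essential}, meaning that $\delta(J)\ge0$ for all $J\ne E$. A set
$T$ is \emph{tight} if $\delta(T)=0$ and \emph{small} if $|T|<n$.

A system $f=(f_0,\dots,f_n)$ with $f_i\in S_{\a_i}$ will be called
\emph{admissible} if it has no zero on $X$. Let $I$ be the ideal
generated by an admissible system, and let $\rho=\a_E-\beta_0$ be the
critical degree, where $\beta_0$ is the anticanonical class. Working
over $\C$, Cox and Dickenstein \cite[Thm.\ 2.2]{CD} proved that
\begin{equation}
\label{old}
1+\sum_{\dim(\Delta_i)=1}l^*(\Delta_i)\ \le\ \dim((S/I)_\rho)\ \le
\sum_{T\text{ small tight}}l^*(\Delta_T).
\end{equation}
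Here $l^*(\Delta)$ counts the lattice points in the relative interior
$\inte(\Delta)$, so the empty set contributes $1$ on the right. They
also gave sufficient conditions for equality in the upper bound. In
\cite[Thm.\ 2.7]{CD} they stated an exact formula when every
$\dim(\Delta_i)$ lies in $\{1,n-1,n\}$, subject to a genericity
condition on $f$ which they expected to be superfluous.

The value for generic $f$ is an Euler characteristic, which we compute
in Section~\ref{koszulsec}. Our real concern is with \emph{arbitrary}
admissible systems. Call the family \emph{tame} if each index that
lies in a small tight set is the only common element of two tight
sets, and \emph{wild} otherwise. This condition involves only the
numbers $\dim(\Delta_J)$. In Section~\ref{tamesec}, we prove a
vanishing theorem for tame sets that requires no genericity.

The main result is Theorem~\ref{main} in Section~\ref{mainsec}. It
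improves both bounds in \eqref{old}, and for a tame family it gives
the codimension exactly for every admissible $f$. Tameness is the
weakest hypothesis on the $\dim(\Delta_J)$ under which such a formula
can exist: the subspaces $L_i$ of any wild family are spanned by
polytopes for which the codimension varies with $f$ by as much as we
please. In particular, the genericity condition of
\cite[Thm.\ 2.7]{CD} is superfluous for $n=3$ and for no larger $n$.

For wild families one would like a lattice point formula for the
largest codimension. In Section~\ref{maxsec}, we show that no such
formula is valid over all fields. Even over $\C$, computing this
maximum amounts, for suitable polytopes, to deciding whether a given
matroid of rank three is representable.

The codimension problem comes from the theory of toric residues
\cite{tr,ccd}, since the residue is a linear functional on
$(S/I)_\rho$. Khetan and Soprounov \cite{ks} showed that the residue
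is not identically zero precisely for essential families. More
recently, D'Andrea and Dickenstein \cite{dd} used codimension one
results to prove a converse of the toric Euler--Jacobi theorem. We
know of no published improvement of \eqref{old}. As in \cite{CD}, our
starting point is the Koszul complex combined with the vanishing
theorem of Batyrev and Borisov \cite{bb}. Defects were used by
Khovanskii \cite{kh} to study the cohomology of generic complete
intersections, and the combinatorics of tight sets is developed by
Pokidkin \cite{po} under the name of BK-sets. The use of rank three
matroids to show that a problem is arbitrarily complicated follows
Mn\"ev \cite{mn} and Sturmfels \cite{st}.

\section{Truncated Koszul Complexes}
\label{koszulsec}

We abbreviate $J\setminus\{i\}$ to $J-i$. Note that $\delta(E)=-1$,
that every $E-i$ is tight, and that
$\delta(A\cap B)+\delta(A\cup B)\le\delta(A)+\delta(B)$. The following
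facts are immediate consequences.
\begin{enumerate}
\item[(T1)] If $A,B$ are tight and $A\cup B\ne E$, then $A\cap B$ and
$A\cup B$ are tight.
\item[(T2)] An intersection of $p\ge1$ tight sets has defect at most
$p-1$.
\item[(T3)] If $T$ is a small tight set and $L_j\subset L_T$, then
$j\in T$.
\end{enumerate}

We use some standard toric geometry from
\cite[\S\S3.3, 6.2, 9.2]{cls}; the proofs of the results quoted here
work over any $k$. A lattice polytope $P$ has a projective toric
variety $X_P$ of dimension $\dim(P)$. If the fan of $X$ refines the
normal fan of $P$, there is a surjection $\pi_P:X\to X_P$ with
$R\pi_{P*}\cO_X=\cO_{X_P}$. The line bundle of $P$ and its sections
are pulled back from an ample line bundle on $X_P$. Over the torus of
$X_P$, the fibers of $\pi_P$ are orbit closures for the kernel of the
map of tori. The map $X_{P+Q}\to X_P\times X_Q$ is finite. By the
projection formula, refining the fan of $X$ changes none of the
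cohomology groups below. It does not affect admissibility either, so
we will refine whenever we need a map $\pi_P$.

Let $Z_J\subset X$ be the zero set of the $f_j$, $j\in J$. Any $n$ of
the polytopes have positive mixed volume, so $Z_J\ne\emptyset$ for
$J\ne E$. In particular, the members of an admissible system are
nonzero. For generic $f$, the intersection of $Z_J$ with each torus
orbit is empty or has codimension $|J|$. Hence a generic $f$ is
admissible, and its sets $Z_J$, $J\ne E$, meet the torus.
Admissibility is an open condition since $X$ is complete.

Let $\cA$ be a simplicial complex on $E$, that is, a collection of
subsets closed under taking subsets. The Koszul complex of $f$ has the
subcomplex
\[
K_\cA=\bigoplus_{J\in\cA}\cO_X(-\a_J),
\]
where the summand $J$ lies in degree $-|J|$. We put
\[
h^q(K_\cA)=\dim\HH^q(X,K_\cA),\qquad
c(\cA)=\sum_{J\in\cA}(-1)^{\delta(J)}\,l^*(\Delta_J).
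\]
When $\cA$ consists of all subsets of $J$, we write $K_J$ and $c(J)$.
The theorem of Batyrev and Borisov \cite[Thm.\ 2.5]{bb} says that
$H^q(X,\cO_X(-\a_J))$ has dimension $l^*(\Delta_J)$ for
$q=\dim(\Delta_J)$ and vanishes otherwise. Thus $c(\cA)$ is the Euler
characteristic of $K_\cA$, and for a subcomplex $\cB\subset\cA$,
possibly void,
\begin{equation}
\label{basic}
h^q(K_\cA/K_\cB)\le\sum_{J\in\cA\setminus\cB,\ \delta(J)=q}
l^*(\Delta_J).
\end{equation}
If $T$ is tight, then $c(T)$ is the mixed volume of the $\Delta_j$,
$j\in T$, in the lattice $M\cap L_T$. Indeed, for generic $f$ the
Koszul complex of these $f_j$ on $X_{\Delta_T}$ resolves a finite
scheme of that length.

Let $\cT$ be the complex of all subsets of small tight sets.

\begin{proposition}
\label{reduce}
If $f$ is admissible, then $\dim((S/I)_\rho)=h^0(K_\cT)$.
\end{proposition}

\begin{proof}
Let $\cA=\{J\mid\dim(\Delta_J)<n\}$. The terms of $K_E/K_\cA$ have
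cohomology only in degree $n$, so $\HH^{-1}(X,K_E/K_\cA)$ is the
kernel of
\[
H^n(X,\cO_X(-\a_E))\longrightarrow
\bigoplus_i H^n(X,\cO_X(-\a_{E-i})).
\]
By Serre duality, this kernel is dual to the cokernel $(S/I)_\rho$ of
$\bigoplus_iS_{\rho-\a_i}\to S_\rho$. Since $K_E$ is exact, we get
$\dim((S/I)_\rho)=h^0(K_\cA)$. Every set in $\cA\setminus\cT$ has
positive defect, so $h^q(K_\cA/K_\cT)=0$ for $q\le0$ by \eqref{basic}.
Hence $h^0(K_\cA)=h^0(K_\cT)$.
\end{proof}

\begin{lemma}
\label{mv}
Let $\cA$ consist of the subsets of tight sets $T_1,\dots,T_r$.
\begin{enumerate}
\item Suppose that $h^q(K_J)=0$ for $q>\delta(J)$ whenever $J$ is an
intersection of one or more of the $T_a$. Then $h^0(K_\cA)=c(\cA)$.
\item We have $h^0(K_\cA)\ge c(\cA)$ for all $f$, with equality for
generic $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Mayer--Vietoris sequence
\[
\cdots\to\bigoplus_{a<b}K_{T_a\cap T_b}\to\bigoplus_aK_{T_a}\to
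K_\cA\to0
\]
is exact, because each $\cO_X(-\a_J)$ occurs in it tensored with the
augmented chain complex of a simplex. So $\HH^q(X,K_\cA)$ is filtered
by subquotients of sums of groups $\HH^{q+p-1}(X,K_J)$, where $J$ is
an intersection of $p$ of the $T_a$. In case (1), these vanish for
$q>0$ by (T2). Also $h^q(K_\cA)=0$ for $q<0$ by \eqref{basic}. This
proves (1).

For generic $f$, we compute $h^q(K_J)$ on $X_{\Delta_J}$. There the
Koszul complex lies in degrees $\le0$ and is exact outside a closed
set of dimension at most $\delta(J)$. Hence (1) applies, and (2)
follows by upper semicontinuity.
\end{proof}

For a nonempty tight set $T$ and points $a_j\in M\cap\Delta_j$,
$j\in T$, define
\begin{equation}
\label{bdef}
U_T(a)=\inte(\Delta_T)\setminus
\bigcup_{\substack{j\in T\\ L_{T-j}=L_T}}
\big(a_j+\inte(\Delta_{T-j})\big),\qquad
b(T)=\max_a\#(M\cap U_T(a)).
\end{equation}
Thus $b(T)\le l^*(\Delta_T)$, and
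$b(T)\le l^*(\Delta_T)-l^*(\Delta_{T-j})$ whenever $L_{T-j}=L_T$.

\begin{lemma}
\label{top}
Let $T\ne\emptyset$ be tight, let
$\cB_T=\{J\subset T\mid L_J\ne L_T\}$, and let $f$ be admissible. Then
$h^0(K_T/K_{\cB_T})\le b(T)$. If each $f_j$, $j\in T$, is the monomial
corresponding to $a_j$, then $h^0(K_T/K_{\cB_T})=\#(M\cap U_T(a))$.
\end{lemma}

\begin{proof}
Apply Serre duality on $X_{\Delta_T}$ as in the proof of
Proposition~\ref{reduce}. The group in question is then dual to the
space of Laurent polynomials supported in $\inte(\Delta_T)$, modulo
the products $f_jg$ with $L_{T-j}=L_T$ and $g$ supported in
$\inte(\Delta_{T-j})$. This gives the second assertion. For the first,
let $a_j$ be the leading exponent of $f_j$ in a lexicographic order.
The monomials in $U_T(a)$ then span the quotient.
\end{proof}

Finally, let $R$ be the space of tuples $e\in\prod_{j\in E}L_j$ with
$\sum_je_j=0$. We call $e\in R$ a \emph{circuit} if any $n$ of the
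$e_j$ are linearly independent. By Rado's theorem \cite{ra}, a list of
subspaces has independent representatives when any $p$ of them span a
space of dimension at least $p$. So any $n$ members of a generic tuple
in $\prod_jL_j$ are independent, and rescaling the members gives a
circuit. The circuits therefore form a nonempty Zariski open subset of
$R$.

\section{A Vanishing Theorem for Tame Sets}
\label{tamesec}

\begin{definition}
\label{tamedef}
An index $i\in E$ is {\bfseries tame} if $\{i\}=A\cap B$ for tight
sets $A$ and $B$, which need not be small or distinct. A tight set is
{\bfseries tame} if all its elements are tame. The family of polytopes
is {\bfseries tame} if all small tight sets are tame. In each case,
{\bfseries wild} means not tame.
\end{definition}

An index with $\dim(L_i)=1$ is tame, and a tame index has
$\dim(L_i)\le2$ by (T2).

\begin{theorem}
\label{vanishing}
Let $f$ be admissible and let $J$ be an intersection of one or more
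small tame tight sets. Then $h^q(K_J)=0$ for $q>\delta(J)$.
\end{theorem}

The zero set of the $f_j$, $j\in J$, in $X_{\Delta_J}$ may have
dimension greater than $\delta(J)$, so the argument used for generic
$f$ does not apply. We will instead find a map that contracts the
excess. If $E$ is the disjoint union of tight sets $C$ and $C'$, then
$\dim(L_C)+\dim(L_{C'})=n+1$, so $L_C\cap L_{C'}$ is a line. We call
it a \emph{separating line}.

\begin{lemma}
\label{planes}
Let $T$ be a small tame tight set and let $i\in T$ have $\dim(L_i)=2$.
Then $L_i$ contains a separating line, or $L_i=L_j$ for some $j\ne i$.
\end{lemma}

\begin{proof}
First consider any index $j$ with $\dim(L_j)=2$ and $\{j\}=A\cap B$,
where $A$ and $B$ are tight. Then $A\cup B=E$ by (T1), and a dimension
count gives $L_A\cap L_B=L_j$. We claim that every tight set $D$
containing $j$ contains $A$ or $B$. Since
$L_{D\cap A}\cap L_{D\cap B}=L_j$, we have
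\[
0=\delta(D)=\delta(D\cap A)+\delta(D\cap B)-1.
\]
So one of these intersections, say $D\cap A$, is tight. It meets $B$
in $\{j\}$, which is not tight. By (T1), $(D\cap A)\cup B=E$, and
hence $A\subset D$.

By the claim, we can write $\{i\}=A\cap B$ with $A,B$ tight and
$A\subset T$. If $A-i$ or $B-i$ is tight, we get a separating line
inside $L_A\cap L_B=L_i$. Suppose neither is tight. Then
$L_{B-i}=L_B\supset L_i$, and by (T1), some $j\in A-i$ lies in no
tight subset of $A-i$. As $j$ is tame, $\dim(L_j)=2$. By the claim,
$\{j\}=A'\cap B'$ with $A',B'$ tight and $A'\subset A$. The choice of
$j$ forces $i\in A'$, while $B'\supset E\setminus A=B-i$. Therefore
$L_i\subset L_{A'}\cap L_{B'}=L_j$.
\end{proof}

\begin{lemma}
\label{twins}
Let $f$ be admissible, and suppose that $L_i=L_j$ is a plane, with
$i\ne j$. Then there is a lattice polytope $\Sigma\subset L_i$ of
positive dimension such that $\pi_\Sigma(Z_{\{i,j\}})$ is finite.
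\end{lemma}

\begin{proof}
Put $C=E\setminus\{i,j\}$. Since admissibility is open, we may assume
that the $f_h$, $h\in C$, are generic. Project the part of $Z_C$ in
the torus to the two-dimensional torus with character lattice
$M\cap L_i$. The image is infinite, since a generic polynomial of
degree $\a_i$ has a zero on it. So its closure contains a curve $g=0$.
Let $\Sigma$ be the Newton polytope of $g$.

On the surface $X_{\Delta_i+\Delta_j+\Sigma}$, the section $g$
vanishes on no boundary divisor. Its zero set is thus the closure of
our curve and lies in the image of $Z_C$. By admissibility, it
contains no common zero of $f_i$ and $f_j$. Hence the complete set
$\pi_\Sigma(Z_{\{i,j\}})$ misses the ample divisor $g=0$ of
$X_\Sigma$, and so it is finite.
\end{proof}

A primitive lattice segment on a rational line $\ell\subset M_\R$
gives a map to $\PP^1$, which we denote $t_\ell$.

\begin{lemma}
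\label{lines}
Let $f$ be admissible and let $J\ne E$. Let $\ell_1,\dots,\ell_q$ be
separating lines, each contained in some $L_i$ with $i\in J$. If
$(t_{\ell_1},\dots,t_{\ell_q})$ maps $Z_J$ onto $(\PP^1)^q$, then
$q\le\delta(J)$.
\end{lemma}

\begin{proof}
Surjectivity implies that the lines are linearly independent. Suppose
that $q>\delta(J)$. Then the list consisting of the $L_j$, $j\in J$,
and the $\ell_a$ has more members than the dimension of its span.
Choose a minimal sublist with this property, consisting, say, of the
$L_j$, $j\in D$, and $\ell_1,\dots,\ell_p$. Then $D\ne\emptyset$, and
$\Lambda=\ell_1+\dots+\ell_p$ satisfies
\begin{equation}
\label{dependent}
\dim(L_D+\Lambda)\le|D|+p-1.
\end{equation}

Fix $a\le p$ and let $E=C_a\sqcup C_a'$ be a partition defining
$\ell_a$. Assign each of the other members of the sublist to one of
the two sides: $L_j$ to the side containing $j$, and $\ell_b$ to a
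side whose span contains it. Suppose that the sides receive $s>0$ and
$s'>0$ members. By minimality, these two groups, each with $\ell_a$
added, span spaces of dimension at least $s+1$ and $s'+1$. The two
spaces meet in $\ell_a$, so the whole sublist spans a space of
dimension at least $s+s'+1$, contrary to \eqref{dependent}. We may
therefore name the sides so that
\[
D\subset C_a'\quad\text{and}\quad\ell_b\subset L_{C_a'}\ \text{ for
all } b\le p.
\]

The sets $C_a$ are pairwise disjoint. To see this, take a circuit $e$.
The vector $\sum_{j\in C_a}e_j$ spans $\ell_a$. For $b\ne a$,
\[
\sum_{j\in C_a\cap C_b}e_j=\sum_{j\in C_b}e_j-
\sum_{j\in C_b\setminus C_a}e_j\ \in\ L_{C_a}\cap L_{C_a'}=\ell_a.
\]
The $e_j$, $j\in C_a$, are independent, so $C_a\cap C_b$ is empty or
equal to $C_a$. By symmetry it is empty or equal to $C_b$. Since
$\ell_a\ne\ell_b$, it is empty.

Let $C=C_1\cup\dots\cup C_p$. Since $\ell_a\subset L_{C_a}$,
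\eqref{dependent} gives
\[
\dim(L_{D\cup C})\le|D|+p-1+\sum_{a}(|C_a|-1)=|D\cup C|-1.
\]
Hence $D\cup C=E$. As $\dim(L_C)\le|C|$, the space
$L_C\cap(L_D+\Lambda)$ has dimension at most $|C|+|D|+p-1-n=p$. Thus
\begin{equation}
\label{meet}
L_C\cap(L_D+\Lambda)=\Lambda.
\end{equation}

Let $\Gamma$ be the sum of primitive segments on
$\ell_1,\dots,\ell_p$, and consider
$\psi:Y=X_{\Delta_D+\Gamma}\to X_\Gamma$. Since $Z_D\supset Z_J$, the
image of $Z_D$ in $X_\Gamma$ has dimension $p$. So the image of $Z_D$
in $Y$ meets every fiber of $\psi$. Now replace the $f_j$, $j\in C$,
by generic polynomials. This keeps $f$ admissible, leaves $Z_D$
unchanged, and ensures that $Z_C$ meets the torus. The subtorus with
character lattice $M/(M\cap L_C)$ preserves $Z_C$, and by \eqref{meet}
it maps onto the kernel of $\psi$ in the torus of $Y$. Hence the image
of $Z_C$ in $Y$ contains a whole fiber of $\psi$ and meets the image
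of $Z_D$. The $f_j$, $j\in D$, are pulled back from $Y$, so
$Z_C\cap Z_D\ne\emptyset$. This contradicts admissibility.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanishing}]
For each $i\in J$ with $\dim(L_i)=2$, we choose a polytope
$\Sigma_i\subset L_i$ of positive dimension. If $L_i$ contains a
separating line, let $\Sigma_i$ be a primitive segment on it.
Otherwise $L_i=L_j$ for some $j\ne i$ by Lemma~\ref{planes}, and
$j\in J$ by (T3). In this case we take $\Sigma_i$ from
Lemma~\ref{twins}, so that $\pi_{\Sigma_i}(Z_J)$ is finite.

Put $\Gamma=\sum_i\Sigma_i$ and $\pi=\pi_\Gamma$. The map
$X_\Gamma\to\prod_iX_{\Sigma_i}$ is finite, and a closed subset of
dimension $q$ in a product of projective lines surjects onto the
product of some $q$ of the factors. So Lemma~\ref{lines} gives
\begin{equation}
\label{image}
\dim\pi(Z_J)\le\delta(J).
\end{equation}

Let $F$ be a fiber of $\pi$. Then $\dim\pi_{\Delta_i}(F)\le1$ for all
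$i\in J$. This is clear if $\dim(L_i)=1$. If $\dim(L_i)=2$, it holds
because the image of $F$ in the surface $X_{\Delta_i+\Sigma_i}$ lies
in a fiber of the nonconstant map to $X_{\Sigma_i}$. For
$J'\subset J$, the fibers of $X_{\Gamma+\Delta_{J'}}\to X_\Gamma$
therefore have dimension at most $|J'|$. Since $\a_{J'}$ comes from
$X_{\Gamma+\Delta_{J'}}$, the projection formula yields
\[
R^q\pi_*\cO_X(-\a_{J'})=0\quad\text{for } q>|J'|.
\]
Thus the cohomology sheaves of $R\pi_*K_J$ lie in degrees $\le0$. They
are supported on $\pi(Z_J)$, and the theorem follows from
\eqref{image}.
\end{proof}

\section{The Codimension Theorem}
\label{mainsec}

Recall that $\cT$ consists of the subsets of small tight sets. Let
$\cT_0\subset\cT$ consist of the subsets of small tame tight sets.

\begin{theorem}
\label{main}
Let $X$ be a complete toric variety of dimension $n$, and let
$\a_0,\dots,\a_n\in\mathrm{Pic}(X)$ be globally generated classes
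whose polytopes form an essential family.
\begin{enumerate}
\item Every admissible system satisfies
\[
c(\cT)\ \le\ \dim((S/I)_\rho)\ \le\ c(\cT_0)+\sum_Tb(T),
\]
where $T$ runs over the small wild tight sets and $b(T)$ is defined in
\eqref{bdef}. The lower bound is attained by generic systems.
\item If the family is tame, then every admissible system satisfies
\begin{equation}
\label{formula}
\dim((S/I)_\rho)=\sum_{J\in\cT}(-1)^{\dim(\Delta_J)-|J|}\,
l^*(\Delta_J).
\end{equation}
\item If the family is wild, then for every integer $r$ there are
lattice polytopes with the same spans $L_0,\dots,L_n$, and an
admissible system of monomials on the toric variety of their Minkowski
sum, for which $\dim((S/I)_\rho)$ exceeds its generic value by at
least $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
The assertions about the lower bound follow from
Proposition~\ref{reduce} and part (2) of Lemma~\ref{mv}. By
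Theorem~\ref{vanishing} and part (1) of Lemma~\ref{mv}, every
admissible system satisfies
\begin{equation}
\label{tamepart}
h^0(K_{\cT_0})=c(\cT_0).
\end{equation}
This proves part (2) of the theorem, since there $\cT_0=\cT$.

For the upper bound, list the distinct spaces $L_J$, $J\in\cT$, as
$V_1,V_2,\dots$ in order of nondecreasing dimension. The complexes
\[
\cA_p=\cT_0\cup\{J\in\cT\mid L_J\in\{V_1,\dots,V_p\}\}
\]
increase from $\cT_0$ to $\cT$. By \eqref{basic},
$h^0(K_{\cA_p}/K_{\cA_{p-1}})=0$ unless $\cA_p\setminus\cA_{p-1}$
contains a tight set $T$, which is then small and wild. In that case,
(T3) shows that a set $J$ with $L_J=L_T$ lies in $T$, and that every
small tight set containing $J$ contains $T$. Hence
$K_{\cA_p}/K_{\cA_{p-1}}=K_T/K_{\cB_T}$. The upper bound now follows
from \eqref{tamepart} and Lemma~\ref{top}.

To prove (3), fix a wild index $i$ that lies in a small tight set, and
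let $T$ be a maximal small tight set containing $i$. Put $m=|T|$ and
note that $\dim(L_i)\ge2$.

\emph{Step 1.} We find a rational circuit $e$ and a rational linear
function $w$ on $L_T$ such that $w(e_j)>0$ for $j\in T-i$ and
\[
w(e_i)>0\ \text{ if }\dim(L_i)\ge3,\qquad
w|_{L_i}=0\ \text{ if }\dim(L_i)=2.
\]
For any circuit, the $e_j$, $j\in T$, form a basis of $L_T$. So only
the case $\dim(L_i)=2$ needs an argument.

Let $\emptyset\ne D\subset T-i$, and suppose that
$\sum_{j\in D}e_j\in L_i$ for all $e\in R$. This says that
$L_D\cap L_{E\setminus D}\subset L_i$, which gives
$L_{D\cup\{i\}}\cap L_{E\setminus D}=L_i$. Then
$\delta(D\cup\{i\})+\delta(E\setminus D)=0$, so both sets are tight
and $i$ is tame, a contradiction. We can therefore choose a rational
circuit with $\sum_{j\in D}e_j\notin L_i$ for every such $D$.

The plane $L_i$ is spanned by $e_i$ and a rational vector
$e'=\sum_{j\in T-i}\lambda_je_j$, and by our choice the nonzero
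$\lambda_j$ are not all equal. Replace $e_i$ by $e_i+te'$, and $e_j$
by $(1-t\lambda_j)e_j$ for $j\in T-i$. This gives a circuit for all
but finitely many $t$, and the nonzero coefficients of $e'$ become
$1/(\lambda_j^{-1}-t)$. For a suitable rational $t$ they take both
signs. We can then set $w(e_i)=0$ and choose positive values $w(e_j)$,
$j\in T-i$, with $w(e')=0$.

\emph{Step 2.} Since $e$ is a circuit, every nonzero linear function
$u$ on $M_\R$ is positive at some $e_j$. By compactness, the $e_j$
have neighborhoods such that every nonzero $u$ is positive on the
whole of one of them. Inside these neighborhoods, choose rational
polytopes $Q_j\subset L_j$ containing $e_j$. We take $Q_j$ of full
dimension in $L_j$, except that when $\dim(L_i)\ge3$ we take $Q_i$ of
full dimension in the affine hyperplane $w=w(e_i)$ of $L_i$. Let $P_j$
be a lattice polytope obtained by dilating
$\mathrm{conv}(\{0\}\cup Q_j)$. Then $P_j$ spans $L_j$, the face $F$
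of $P_i$ on which $w$ is maximal has dimension at least $2$, and
\[
\varepsilon=\min_{j\in T-i}\ \max_{P_j}w>0.
\]

Let the $\Delta_j$ be any positive integer multiples of the $P_j$, and
let $f_j$ be the monomial corresponding to $0\in\Delta_j$. This system
is admissible on $X_{\Delta_E}$. Indeed, if $u$ lies in the relative
interior of a cone of the fan, then $f_j$ is nowhere zero on the orbit
of that cone as soon as $u\ge0$ on $\Delta_j$, and this holds for some
$j$.

\emph{Step 3.} Put $P_i(d)=dP_i$ and $P_j(d)=P_j$ for $j\ne i$. Let
$v(d)$ be the volume of
\[
P_T(d)\setminus\bigcup_{j\in T}P_{T-j}(d),
\]
where $M\cap L_T$ has covolume $1$. Let $\mu(d)$ be the mixed volume
of the $P_j(d)$, $j\in T$, so that $\mu(d)=d\mu(1)$. Let $B$ be the
set of points of $P_T(1)$ at which $w$ differs from its maximum by
less than $\varepsilon$. Then $B+(d-1)F$ lies in $P_T(d)$, and
comparing values of $w$ shows that it misses $P_{T-j}(d)$ for
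$j\ne i$. Its volume grows at least quadratically in $d$, since $B$
has nonempty interior and $\dim(F)\ge2$. The remaining polytope
$P_{T-i}(d)$ does not depend on $d$. So we can fix an integer $d$ with
$v(d)>\mu(d)$.

\emph{Step 4.} Take $\Delta_j=NP_j(d)$ with $N$ large, and let $f$ be
the monomial system of Step 2. Let $\cT'$ consist of the subsets of
the small tight sets other than $T$, and let
$\cB=\{J\in\cT'\mid J\subset T\}$. By (T3) and the maximality of $T$,
we have $\cB\subset\cB_T$. So by \eqref{basic}, all hypercohomology
groups of $K_\cB$ and $K_{\cB_T}$ have dimension $O(N^{m-1})$. The
exact sequence
\[
0\to K_\cB\to K_T\oplus K_{\cT'}\to K_\cT\to0
\]
now gives
\[
h^0(K_\cT)-c(\cT)=\big(h^0(K_T)-c(T)\big)+
\big(h^0(K_{\cT'})-c(\cT')\big)+O(N^{m-1}).
\]
The second term on the right is nonnegative by Lemma~\ref{mv}. In the
first term, $c(T)=\mu(d)N^m$, while $h^0(K_T)=v(d)N^m+O(N^{m-1})$ by
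Lemma~\ref{top}. Hence $h^0(K_\cT)-c(\cT)$ tends to infinity with $N$,
which proves (3).
\end{proof}

\begin{corollary}
\label{low}
Formula \eqref{formula} holds for every admissible system if all small
tight sets have at most two elements, and in particular if $n\le3$.
For each $n\ge4$, there is an essential family with all
$\dim(\Delta_i)\in\{n-1,n\}$ whose codimension depends on the
admissible system.
\end{corollary}

\begin{proof}
If $\{i,j\}$ is tight and $i\ne j$, then $\{i\}=\{i,j\}\cap(E-j)$, so
$i$ is tame. This gives the first assertion. For the second, let $n-1$
of the $L_i$ be the same hyperplane and let the other two be $M_\R$.
The former make up a small tight set, which is wild since $n-1\ge3$.
\end{proof}

Thus the genericity condition (2) of \cite[Thm.\ 2.7]{CD} can be
dropped for $n=3$ but not for any $n\ge4$. Tame families may also have
large tight sets. For instance, a chain of equations
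$f_0(t_1),f_1(t_1,t_2),\dots,f_{n-1}(t_{n-1},t_n),f_n(t_n)$ is tame,
since $\{i\}=\{0,\dots,i\}\cap\{i,\dots,n\}$ for $0<i<n$.

\begin{remark}
The bounds in Theorem~\ref{main} imply \eqref{old}. Our lower bound is
the minimum of the codimension. For the upper bound, note that
$b(T)\le l^*(\Delta_T)$, and that by \eqref{tamepart} and
\eqref{basic}, $c(\cT_0)$ is at most the sum of $l^*(\Delta_T)$ over
the small tame tight sets.
\end{remark}

\begin{example}
Both of our bounds can be attained in a wild family. On
$\PP^2\times\PP^1\times\PP^1$, take the degrees
\[
(d,0,0),\ (1,e,0),\ (1,1,0),\ (0,1,1),\ (0,1,1),\qquad d\ge3,\ e\ge2.
\]
The nonempty small tight sets are $\{3,4\}$, which is tame, and
$T=\{0,1,2\}$, which is wild. Their mixed volumes are $2$ and
$d(e+1)$, and
\[
b(T)\le l^*(\Delta_T)-l^*(\Delta_{\{0,1\}})
=e\tbinom{d+1}2-(e-1)\tbinom d2=de+\tbinom d2.
\]
The bounds \eqref{old} are $1$ and $2+e\binom{d+1}2$, whereas
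Theorem~\ref{main} gives
\[
de+d+1\le\dim((S/I)_\rho)\le de+\tbinom d2+2.
\]
In coordinates $x,y,z$ on the three factors, the system
$x_0^d,\ x_1y_0^e,\ x_2y_0,\ y_1z_0,\ y_1z_1$ is admissible. Sorting
the monomials of degree $\rho=(d-1,e+1,0)$ outside $I$ by the exponent
of $y_0$, we count $\binom{d+1}2+(e-1)d+2$ of them. This is the upper
bound.
\end{example}

\section{The Maximal Codimension}
\label{maxsec}

Consider a simple matroid of rank three on $\{1,\dots,s\}$. Its bases
are the noncollinear triples. Let $\cL$ be the set of its lines with
at least three points, and assume that $\cL\ne\emptyset$. The matroid
is \emph{representable} over $k$ if there are vectors
$v_1,\dots,v_s\in k^3$ whose independent triples are exactly the
bases.

\begin{theorem}
\label{matroid}
For every such matroid there is an explicit essential family of
lattice polytopes in $\R^{s+1}$, independent of $k$, with the
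following property. On the toric variety of their Minkowski sum, every
admissible system satisfies
\[
\dim((S/I)_\rho)\le c(\cT)+\sum_{A\in\cL}(|A|-1),
\]
and equality holds for some admissible system if and only if the
matroid is representable over $k$.
\end{theorem}

\begin{proof}
Let $Y_0=\PP^{s-1}\times\PP^1$, with coordinates $x_1,\dots,x_s$ and
$u_0,u_1$, and let $P$ be the polytope of $\cO(1,1)$. If $A$ is a
basis or a member of $\cL$, set
\[
F_A=\{u_0=0,\ x_a=0\text{ for }a\in A\}\subset Y_0.
\]
Let $P_A\subset P$ be the convex hull of the exponents of the
monomials of bidegree $(1,1)$ that vanish on $F_A$. These monomials
generate the ideal sheaf of $F_A$ twisted by $\cO(1,1)$, so adding
$P_A$ as a Minkowski summand corresponds to the normalized blowup of
this ideal. Put
\[
\Sigma=P+\sum_{B\text{ basis}}P_B,\qquad
\Theta=\Sigma+\sum_{A\in\cL}(|A|+1)P_A.
\]
We get birational maps
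\[
Y=X_\Theta\xrightarrow{\ \varphi\ }Y_1=X_\Sigma\longrightarrow Y_0.
\]
The second is an isomorphism over
$\Omega=Y_0\setminus\bigcup_{B\text{ basis}}F_B$, and its other fibers
have dimension at least $3$ because each $F_B$ has codimension $4$. We
regard $\Omega$ as an open subset of $Y_1$. The union of two distinct
lines contains a basis, so the $F_A$, $A\in\cL$, are disjoint in
$\Omega$. Over $\Omega$, the map $\varphi$ is the blowup of these
smooth centers, with exceptional divisors $D_A$, and the line bundle
of $\Theta$ is
\[
\varphi^*\cH\otimes\cO\big(-\textstyle\sum_{A\in\cL}(|A|+1)D_A\big)
\]
for a line bundle $\cH$ on $\Omega$.

Let $X=Y\times\PP^1$, so that $n=s+1$. Take $\Delta_0=\Theta$ and
$\Delta_1=|\cL|\,\Sigma$. Let $\Delta_2$ be the polytope of
$\cO(0,1)$, let $\Delta_3,\dots,\Delta_{s-1}$ be the polytope of
$\cO(1,0)$, and let $\Delta_s=\Delta_{s+1}=\Sigma\times[0,1]$. This
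family is essential. The set $T=\{0,\dots,s-1\}$ is small and tight,
and it contains every small tight set. So $K_\cT=K_T$, whose
hypercohomology we compute on $Y$. From now on we regard $Z_T$ as a
subset of $Y$.

Let $\sigma$ be the ample class of $\Sigma$ on $Y_1$, and let $f$ be
admissible. Then $\varphi(Z_T)$ is finite, since $f_s$ and $f_{s+1}$
have a common zero on every complete surface in $Y_1\times\PP^1$.
Next, the zero scheme $C\subset Y_1$ of $f_1,\dots,f_{s-1}$ has
dimension at most $1$. Otherwise, we could choose an irreducible
surface $G\subset Y$ mapping onto a surface in $C$. As
$\a_0-\varphi^*\sigma$ is nef,
\[
\a_0\cdot\varphi^*\sigma\cdot G\ge(\varphi^*\sigma)^2\cdot G>0,
\]
so $Z_T\cap G$ would contain a curve not contracted by $\varphi$.

Since $f_1$ has ample degree on $Y_1$, it follows that the linear
forms $f_2,\dots,f_{s-1}$ cut out a set of dimension at most $2$ in
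$Y_1$. Their zero scheme in $Y_0$ is therefore $W=\Pi\times\{z\}$ for
a plane $\Pi$ and a point $z$, and $W\subset\Omega$. The scheme $C$ is
a curve in $W$.

Let $v_a$ be the restriction of $x_a$ to $\Pi$. If $u_0(z)\ne0$, then
$W$ misses all the $F_A$. If $u_0(z)=0$, then $W\subset\Omega$ says
that the $v_a$, $a\in B$, are independent for each basis $B$. Any two
points lie in a basis, so for $A\in\cL$ the $v_a$, $a\in A$, have rank
$2$ or $3$. Accordingly, $W\cap F_A$ is a reduced point or is empty.
Let $\cL(f)$ be the set of $A\in\cL$ with $C\cap F_A\ne\emptyset$. We
claim that
\begin{equation}
\label{count}
\dim((S/I)_\rho)=c(\cT)+\sum_{A\in\cL(f)}(|A|-1).
\end{equation}

Let $K'$ be the Koszul complex of $f_1,\dots,f_{s-1}$ on $Y_1$. By the
projection formula, $R\varphi_*K_T$ is the tensor product of $K'$ with
the cone of $R\varphi_*\cO_Y(-\a_0)\to\cO_{Y_1}$. Since $K'$ is exact
off $C$, we may work over $\Omega$. For the blowup of a smooth center
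of codimension $r$ with exceptional divisor $D$, we have
$R\varphi_*\cO((r-1)D)=\cO$, and $\cO_D(rD)$ restricts to $\cO(-r)$ on
the fibers $\PP^{r-1}$. Hence $\varphi_*\cO_Y(-\a_0)=\cH^{-1}$, and
the higher direct images consist of one line bundle $\cN_A$ on each
$F_A\cap\Omega$, $A\in\cL$, in degree $|A|$. This gives a
distinguished triangle
\[
K'\otimes[\cH^{-1}\to\cO]\longrightarrow R\varphi_*K_T
\longrightarrow\bigoplus_{A\in\cL}K'\otimes\cN_A[1-|A|].
\]

The map $\cH^{-1}\to\cO$ agrees with $f_0$ away from the $F_A$, so it
has finitely many zeros on $C$. The first term of the triangle thus
has no hypercohomology in positive degrees. In the last term, only
$A\in\cL(f)$ contributes. At the point $C\cap F_A$, the $s-1$ elements
$f_1,\dots,f_{s-1}$ generate the maximal ideal of the local ring of
$F_A$, which is regular of dimension $s-1-|A|$. Their Koszul homology
is therefore an exterior algebra on $|A|$ generators. It follows that
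\[
h^q(K_T)=\sum_{A\in\cL(f)}\binom{|A|}{q+1},\qquad q\ge1.
\]
Now $h^0(K_T)=c(\cT)+\sum_{q\ge1}(-1)^{q+1}h^q(K_T)$, and
$\sum_{p\ge2}(-1)^p\binom{|A|}p=|A|-1$. This proves \eqref{count}.

The inequality in the theorem follows from \eqref{count}. If equality
holds, then $\cL(f)=\cL$. In this case $u_0(z)=0$, the bases are
independent and the lines have rank $2$, so the $v_a$ represent the
matroid.

Conversely, a representation gives $s$ linear forms that embed $\PP^2$
as a plane $\Pi\subset\PP^{s-1}$. Let $f_3,\dots,f_{s-1}$ be equations
of $\Pi$, and let $f_2=u_0$. Then $W\subset\Omega$, and $W$ meets each
$F_A$, $A\in\cL$, in a point. Since $\sigma$ is ample and globally
generated, for each $A$ it has a section that vanishes at this point
but not on all of $W$. Let $f_1$ be the product of these sections. For
generic $f_0$, the set $\varphi(Z_T)$ is finite, and generic
$f_s,f_{s+1}$ then have no common zero on $\varphi(Z_T)\times\PP^1$.
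The resulting system is admissible and has $\cL(f)=\cL$.
\end{proof}

\begin{corollary}
\label{fano}
There is an essential family of nine lattice polytopes in $\R^8$ for
which the maximal codimension in the critical degree is larger in
characteristic $2$ than in any other characteristic.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{matroid} to the Fano plane, which has seven points
and is representable exactly in characteristic $2$.
\end{proof}

The bounds in Theorem~\ref{main} do not depend on $k$. By
Corollary~\ref{fano}, no upper bound with this property, ours
included, is attained for every family over every field. The
difficulty persists over $\C$, since von Staudt's construction reduces
the solvability of arbitrary polynomial equations with integer
coefficients to the representability of rank three matroids
\cite{mn,st}. Finally, part (3) of Theorem~\ref{main} allows us to
choose the polytopes once their spans are given. We do not have a
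criterion that decides, for one given wild family of polytopes,
whether the codimension is constant.

\end{document}
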